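\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emp}{\varnothing}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Contact process on the preferential attachment graph]
{A short proof of metastability for the contact process on the
preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the contact process with a small infection rate on the preferential
attachment graph with $n$ vertices. Can determined the density of infected
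sites in the metastable phase, up to constant factors. We give a short proof of
his theorem, and extend it to times $\exp(n/(\log\log n)^{O(1)})$. The upper
bound comes from a spectral estimate and a Lyapunov function. The lower bound
comes from a supermartingale on stars and a coupling inequality that holds on
every finite connected graph.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of Can
\cite{C} on the metastable density of the contact process on the preferential
attachment graph. The proof also covers a longer range of times.

In the contact process on a finite multigraph $G$, each infected vertex recovers
at rate $1$ and sends the infection along each of its edges at rate $\lambda>0$.
We write $\xi^A_t$ for the set of infected vertices at time $t$ when the initial
set is $A$. We abbreviate this to $\xi^v_t$ if $A=\{v\}$, and to $\xi_t$ if all
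vertices are initially infected. The extinction time of $(\xi_t)$ is $\tau_G$.

Berger, Borgs, Chayes and Saberi \cite{BBCS1} showed that on the preferential
attachment graph an epidemic started at a uniform vertex lasts for a stretched
exponential time with probability $\lambda^{\Theta(1)}$. For the configuration
model, Chatterjee and Durrett \cite{CD} proved a result of the same kind, and
Mountford, Valesin and Yao \cite{MVY} found the exact order of the density. Can
\cite{C} then found the exact order for preferential attachment. Similar results
for spatial graphs were obtained later in \cite{LMSV,GG}. We prove the following.

\begin{theo}\label{main}
Let $(G_n)$ be the sequential preferential attachment graph with parameters
$m\ge1$ and $\alpha\in[0,1)$, and put
\[
\psi=\frac{1-\alpha}{1+\alpha},\qquad
T_n=\exp\Big(\frac{n}{(\log\log n)^{5/\psi}}\Big).
\]
There are constants $c,C,\lambda_0>0$, depending only on $m$ and $\alpha$, such
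that for every $\lambda\in(0,\lambda_0)$ and every sequence $t_n\to\infty$ with
$t_n\le T_n$,
\[
\pp\Big(c\lambda^{1+\frac2\psi}|\log\lambda|^{-\frac1\psi}\le
\frac{|\xi_{t_n}|}{n}\le
C\lambda^{1+\frac2\psi}|\log\lambda|^{-\frac1\psi}\Big)\longrightarrow1 .
\]
\end{theo}

Theorem 1.1 of \cite{C} is this statement for
$t_n\le\exp(c\lambda^2n/(\log n)^{1/\psi})$. That bound is smaller than $T_n$ for
large $n$, whatever the values of $c$ and $\lambda$.

One of our tools has nothing to do with preferential attachment. It says that the
process soon either dies out or forgets where it started.

\begin{prop}\label{coupling}
Let $\lambda\le1$, and let $G$ be connected, with $N$ vertices and diameter at
most $\ell$, where $\ell\ge1$ is an integer. Put
$s=\ell\lceil4N^4(e^3/\lambda)^{2\ell}\rceil$. In the graphical construction, for
every initial set $A$ and every integer $i\ge1$,
\[
\pp\big(\xi^A_{is}\ne\emp,\ \xi^A_{is}\ne\xi_{is}\big)\le2^{-i}.
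\]
\end{prop}

Schapira and Valesin \cite[Section 2.3]{SV} proved a result of this type for
$\lambda>\lambda_c(\mathbb Z)$, with a time polynomial in $N$. They deduced that
mean extinction times are almost multiplicative over disjoint subgraphs, and
Corollary \ref{split} below repeats their deduction. Another coupling result,
which needs a vertex of very large degree, is in \cite[Section 5]{C}. Our proof
of Proposition \ref{coupling} is different from both: it consists of the Harris
inequality and the orthogonality of martingale increments.

We now comment on the proof of Theorem \ref{main}. The mechanism is the one
described in \cite{C,CD,MVY}. To last, the infection must find a vertex of degree
at least of order $K=\lambda^{-2}\log(1/\lambda)$. A proportion $K^{-1/\psi}$ of
the vertices have such a neighbor, and they infect it with probability of order
$\lambda$.

For the upper bound we keep the two degree thresholds of \cite{MVY}, of orders
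$\lambda^{-2}$ and $K$, but we work directly on $G_n$. Every vertex has at most
$m$ edges to older vertices. Hence the vertices of degree $O(\lambda^{-2})$ span a
graph of spectral radius $O(1/\lambda)$, a bound that we take from \cite{H}. That
a small spectral radius makes the process subcritical is well known \cite{GMT}. A
Lyapunov function then controls one additional vertex of larger degree; on trees,
an estimate of this type is \cite[Lemma 5.1]{FJ}. What is left is a first moment
count of self-avoiding paths, as in \cite{DHH,LMSV,GG}. This replaces the
appendix of \cite{C} and the parts of \cite{MVY} on which it relies.

For the lower bound we follow edges towards older and older vertices, as in
\cite{C}, until we meet a vertex of polylogarithmic degree. Here the infection
only has to cross one edge at a time, and the total probability of failure is
bounded by a geometric series. Survival up to time $T_n$ is obtained by gluing
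disjoint stars with Corollary \ref{split}.

The proof uses neither the local limit of $G_n$, nor its typical distances, nor
any lemma from \cite{C,CD,MVY}. Apart from textbook facts, the only outside input
is the P\'olya urn representation of \cite{BBCS2}.

The paper is arranged as follows. Section 2 defines the graph and collects the
estimates on the graph and on stars. Proposition \ref{coupling} is proved in
Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

\subsection{The random graph and notation}
The vertices of $G_n$ are $1,\dots,n$. Vertex $2$ sends $m$ edges to vertex $1$.
Each vertex $j\ge3$ then sends $m$ edges, one after the other. Each of them
points to a vertex $i<j$ chosen with probability proportional to its current
degree plus $2mr$, where $r=\alpha/(1-\alpha)$. We use the following
representation. It is stated in \cite{BBCS2} for $m\ge2$; as noted in \cite{C},
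the proof is the same for $m=1$.

\begin{theo}[{\cite[Theorem 2.1]{BBCS2}}]\label{urn}
Let $b_1=1$, and let $b_j$, $j\ge2$, be independent Beta variables with
parameters $m+2mr$ and $(2j-3)m+2mr(j-1)$. Put
\[
S_0=0,\qquad S_j=\prod_{t=j+1}^n(1-b_t),\qquad
\varphi_j=S_j-S_{j-1}=b_jS_j\qquad(1\le j\le n).
\]
Given $(b_j)$, let each of the $m$ edges of each vertex $j\in\{2,\dots,n\}$ draw
an independent uniform point of $[0,S_{j-1})$. Let it point to the vertex $i$ for
which $[S_{i-1},S_i)$ contains that point. The resulting graph has the law of
$G_n$.
\end{theo}

\begin{rem}
In \cite{C} the attachment rule is written as a mixture of a uniform and a
degree-biased choice. For the first edge of $j$ the uniform choice has weight
$\alpha$ there, and $\alpha(j-1)/(j-2+\alpha)$ here. This is immaterial. The
transition probabilities differ by factors $1+O(1/j)$ of conditional mean one, so
the likelihood ratio has second moment at most $\prod_j(1+O(j^{-2}))<\infty$. By
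Cauchy--Schwarz, Theorem \ref{main} passes from one convention to the other.
\end{rem}

We assume $\lambda\le1/e$, and put
\[
\beta=\frac{1-\alpha}2,\quad \chi=1-\beta,\quad
K=\frac{\log(1/\lambda)}{\lambda^2},\quad
D=\lceil(\log n)^4\rceil,\quad R=\lceil(\log\log n)^2\rceil .
\]
Thus $\beta\le1/2\le\chi$, $\chi/\beta=1/\psi$ and $1/\chi=1+\psi$. The density
in Theorem \ref{main} is of order $\lambda K^{-1/\psi}$. We write $d_i$ for the
degree of $i$ in $G_n$, and call $\kC=\{i:d_i>D\}$ the \emph{core}. Two vertices
are joined by at most $m$ edges.

The letters $c,C$ denote positive constants that depend only on $m$ and $\alpha$.
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They may depend also
on $\lambda$ and on the sequence $(b_j)$, and so may the meaning of ``$n$ large''.
We write w.h.p.\ for ``with probability tending to one''.

\subsection{Estimates on the random graph}

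\begin{lem}\label{env}
Almost surely the sequence $(b_j)$ has the following properties.
\begin{itemize}
\item[(i)] $S_j\sim(j/n)^\chi$ as $j\to\infty$, uniformly in $n\ge j$, and
$1/S_1=O(n^\chi)$.
\item[(ii)] There are numbers $g_i\ge1$, not depending on $n$, such that
$\varphi_i/S_{j-1}\le g_ig_j\,i^{-\beta}j^{-\chi}$ for $i<j$. For each $q\ge1$,
$\limsup_k k^{-1}\sum_{i\le k}g_i^q$ is bounded by a constant depending only on
$q$, $m$ and $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
The formula for Beta moments gives $\E b_j=\chi/j+O(j^{-2})$, and shows that
$\E(jb_j)^q$ is bounded in $j$ for each $q$. So the series $\sum(b_j-\chi/j)$ and
$\sum b_j^2$ converge almost surely. With $P_j=\prod_{t=2}^j(1-b_t)$, it follows
that $j^\chi P_j$ has a limit $\gamma\in(0,\infty)$. Since $S_j=P_n/P_j$, this
proves (i).

Next, $\varphi_i/S_{j-1}=b_iP_{j-1}/P_i$. So we can take
$g_i=\max\{1,\ \gamma i^\beta b_i/P_i,\ i^\chi P_{i-1}/\gamma\}$, where $P_0=1$.
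Then $g_i\le2+2ib_i$ for large $i$, and the strong law of large numbers gives
(ii).
\end{proof}

\emph{From now on we fix such a sequence $(b_j)$, and $\pp$ and $\E$ are
conditional on it.} By dominated convergence it suffices to prove Theorem
\ref{main} under this law, for which the edges are independent. For fixed $q$ and
$s$, and large $k\le n$, partial summation gives
\begin{equation}\label{sums}
\begin{gathered}
\sum_{i\le k}g_i^qi^{-s}\le Ck^{1-s}\quad(0\le s<1),\qquad
\sum_{i>k}g_i^qi^{-s}\le Ck^{1-s}\quad(s>1),\\
\sum_{k\le i\le n}g_i^qi^{-1}\le C\log(en/k).
\end{gathered}
\end{equation}
Put $\mu_i=g_i(n/i)^\beta\ge1$ and $q=\lceil2/\beta\rceil$.

\begin{lem}\label{moments}
Let $n$ be large and $i\ne j$. Condition on the endpoints of a fixed set of
edges, of which at most one points to $i$ and at most one to $j$. Then for all
integers $0\le a,b\le q$, the conditional mean of $d_i^ad_j^b$ is at most
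$C\mu_i^a\mu_j^b$.
\end{lem}

\begin{proof}
Let $Z_i$ be the number of the other edges that point to $i$. Then
$d_i\le m+1+Z_i$, and
$\E Z_i\le mg_ii^{-\beta}\sum_{t\le n}g_tt^{-\chi}\le C\mu_i$ by \eqref{sums}.
Distinct edges are independent, and no edge points to both $i$ and $j$. So the
falling factorials satisfy $\E[(Z_i)_a(Z_j)_b]\le(\E Z_i)^a(\E Z_j)^b$, and the
lemma follows.
\end{proof}

In particular $\E\sum_id_i^{3/2}\le C\sum_i\mu_i^{3/2}\le Cn$, because
$3\beta/2<1$. So $d(\kC):=\sum_{i\in\kC}d_i$ has mean at most $Cn/\sqrt D$, and
\begin{equation}\label{coreedges}
d(\kC)\le n/(\log n)^{3/2}\quad\text{w.h.p.}
\end{equation}

The \emph{parent} of $v\ge2$ is the vertex to which its first edge points, and
$U_v$ is the uniform point drawn by this edge. Vertex $1$ is its own parent. The
\emph{ancestors} of $v$ are $w_1,w_2,\dots$, where $w_0=v$ and $w_{j+1}$ is the
parent of $w_j$. The \emph{leaves} of a vertex $i\le n/2$ are the vertices
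$j>n/2$ with parent $i$, and $\nu_i$ is their number. The vertices $i\le n/2$,
each with its leaves, form disjoint stars.

\begin{lem}\label{anc}
\begin{itemize}
\item[(i)] W.h.p.\ the diameter of $G_n$ is at most $7\log n$.
\item[(ii)] Uniformly in $2\le v\le n/2$, $S_1\le x\le S_{v-1}$ and $j\ge1$,
\begin{align}
\E\Big[\frac1{1+\nu_{w_j}}\,\Big|\,U_v\le x\Big]
&\le Cx^\psi(1+\psi)^{-j}+O(n^{-\beta}),\label{harm}\\
\pp(w_R\notin\kC\mid U_v\le x)&=o(D^{-2}).\label{reach}
\end{align}
\end{itemize}
\end{lem}

\begin{proof}
Take any $v\ge2$ and condition on $U_v\le x$. Put $z_0=x$, and $z_j=S_{w_j-1}$
for $j\ge1$. If $w_j=1$ then $z_j=z_{j+1}=0$. Otherwise $z_j\ge S_1$, the vertex
$w_{j+1}$ is selected by a new uniform point of $[0,z_j)$, and $z_{j+1}$ is at
most this point. Therefore
\begin{equation}\label{contract}
\E z_j^s\le x^s(1+s)^{-j}\qquad(s>0).
\end{equation}
With $x=S_{v-1}$ and $s=1$ we get $\pp(w_j\ne1)\le2^{-j}/S_1$. This is $o(1/n)$
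for $j=\lceil3\log n\rceil$, which proves (i).

Now let $v\le n/2$, so that the ancestors are independent of the numbers $\nu_i$.
Since $\nu_i$ dominates a $\mathrm{Bin}(\lceil n/2\rceil,\varphi_i)$ variable,
$\E[1/(1+\nu_i)]\le2/(n\varphi_i)$. A uniform point of $[0,z)$ selects $i$ with
probability at most $\varphi_i/z$, and only if $S_{i-1}<z$. By Lemma \ref{env}(i)
there are at most $Cnz^{1+\psi}+O(1)$ such $i$. Hence, if $z_j\ge S_1$,
\[
\E\Big[\frac1{1+\nu_{w_{j+1}}}\,\Big|\,z_j\Big]
\le\frac{2}{nz_j}\big(Cnz_j^{1+\psi}+O(1)\big)\le Cz_j^\psi+O(n^{-\beta}).
\]
If $z_j=0$, the left side is at most $2/(nS_1)=O(n^{-\beta})$. So \eqref{harm}
follows from \eqref{contract} with $s=\psi$. Finally, $w_R\notin\kC$ implies
$\nu_{w_R}\le D$, and $D^3(1+\psi)^{-R}\to0$. Markov's inequality then gives
\eqref{reach}.
\end{proof}

\subsection{Graphical construction}
Each vertex carries a Poisson process of recovery marks of rate $1$. Each edge
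carries two Poisson processes of arrows of rate $\lambda$, one in each direction.
We write $(x,s)\to(y,t)$ if a path that moves forward in time, follows arrows and
avoids recovery marks leads from $(x,s)$ to $(y,t)$. Then $\xi^A_t$ is the set of
$y$ such that $(x,0)\to(y,t)$ for some $x\in A$; see \cite[Section I.1]{L}. The
process is thus additive in $A$ and monotone in the graph. Reversing time shows
that
\begin{equation}\label{dual}
|\xi_t|\ \text{ has the same law as }\ \#\{v:\xi^v_t\ne\emp\}.
\end{equation}
Call an event increasing if it is preserved by adding arrows and deleting
recovery marks. The Harris inequality says that increasing events are positively
correlated. Monotonicity also gives $\pp(\tau_G>kt)\le\pp(\tau_G>t)^k$, and hence
(see \cite[Lemma 4.5]{MMVY})
\begin{equation}\label{nbu}
\pp(\tau_G\le t)\le t/\E\tau_G .
\end{equation}

\subsection{The process on a star}
Exponential supermartingales for stars go back to \cite{BBCS1,CD,HD}. As in
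\cite{FJ}, we measure the total time during which the center is infected. Below,
$\kL$ denotes the generator.

\begin{lem}\label{star}
Start the process from the center of a star with $d\ge0$ leaves, and let $\Theta$
be the total time during which the center is infected. Put
$\varepsilon=2e^{-\lambda^2d/12}$.
\begin{itemize}
\item[(i)] $\pp(\Theta\le s)\le16/(\lambda^2d)+\varepsilon s$ for all $s>0$.
\item[(ii)] $\E\Theta\ge\frac14e^{\lambda^2d/12}$.
\item[(iii)] Join the center to one more vertex $z$. The probability that $z$ is
never infected is at most $128K/(1+d)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\lambda^2d<16$, then (i) is trivial and (ii) follows from $\E\Theta\ge1$.
Otherwise put $\kappa=8/(\lambda^2d)\le1/2$ and $k_0=\lceil\lambda d/4\rceil$.
Let $\sigma\in\{0,1\}$ be the state of the center and $k$ the number of infected
leaves. Define
\[
\Phi=\kappa^\sigma(1+\lambda/2)^{-\min(k,k_0)}.
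\]
If $\sigma=0$, then $\kL\Phi/\Phi\le\lambda k/2-\lambda k(1-\kappa)\le0$. If
$\sigma=1$ and $k<k_0$, then
\[
\frac{\kL\Phi}\Phi\le\frac{\lambda k}2+\frac1\kappa
-\frac{\lambda^2(d-k)}{2+\lambda}
\le\lambda^2d\Big(\frac18+\frac18-\frac14\Big)=0 .
\]
If $\sigma=1$ and $k\ge k_0$, then
$\kL\Phi/\Phi\le\lambda k_0/2+1/\kappa-1\le2/\kappa$, and so
$\kL\Phi\le2(1+\lambda/2)^{-k_0}\le\varepsilon$.

Thus $\Phi_t-\varepsilon\int_0^t\sigma_u\,du$ is a supermartingale. It starts
from $\kappa$, and $\Phi=1$ at extinction. Stopping at extinction gives
$1\le\kappa+\varepsilon\E\Theta$, which implies (ii). Stopping also when
$\int_0^t\sigma_u\,du$ exceeds $s$ gives (i).

In (iii) we may assume $d\ge24K$. The vertex $z$ is infected unless $\Theta$ is
smaller than an independent exponential variable of mean $1/\lambda$. By (i) this
has probability at most $16/(\lambda^2d)+\varepsilon/\lambda$. Since
$\varepsilon/\lambda\le2e^{-\lambda^2d/24}\le48/(\lambda^2d)$, the claim follows.
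\end{proof}

\section{Proof of Proposition \ref{coupling}}

Put $\delta=(\lambda/e^3)^\ell$. In one unit of time, an infection stays at a
given vertex, or crosses a given edge, with probability at least
$e^{-2}(1-e^{-\lambda})\ge\lambda/e^3$. Hence
$\pp((z,0)\to(x,\ell))\ge\delta$ for all $z,x$.

Write $s=J\ell$, so that $J\ge4N^4/\delta^2$. Fix vertices $x,y$. For
$1\le j\le J$ consider the increasing events
\[
F=\{y\in\xi^A_s\},\qquad E_j=\{x\in\xi^A_{j\ell}\},\qquad
E'_j=\{(x,j\ell)\to(y,s)\}.
\]
Let $\pp_j$ be the conditional law given the marks and arrows up to time
$(j-1)\ell$. Since $E_j\cap E_j'\subset F$, the Harris inequality gives
\[
\pp_j(F\cap E_j)=\pp_j\big((F\cup E'_j)\cap E_j\big)
\ge\big(\pp_j(F)+\pp_j(E'_j\setminus F)\big)\,\pp_j(E_j).
\]
Moreover $\pp_j(E_j)\ge\delta$ if $\xi^A_{(j-1)\ell}\ne\emp$. With
$Z_j=\one(E_j)-\pp_j(E_j)$, it follows that
\[
\E[\one(F)Z_j]\ge\delta\,\pp\big(\xi^A_s\ne\emp,\ E'_j\setminus F\big).
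\]
The $Z_j$ are martingale increments bounded by $1$. So the sum over $j$ of the
left side is at most $\|\sum_jZ_j\|_2\le\sqrt J$.

If $y\in\xi_s\setminus\xi^A_s$, then for every $j$ the event $E_j'\setminus F$
occurs for some $x$. Summing over $j$ and $x$, we obtain
\[
J\delta\,\pp\big(\xi^A_s\ne\emp,\ y\in\xi_s\setminus\xi^A_s\big)\le N\sqrt J .
\]
A union bound over $y$ gives
$\pp(\xi^A_s\ne\emp,\ \xi^A_s\ne\xi_s)\le N^2/(\delta\sqrt J)\le1/2$.

Now apply this on the successive intervals $[(j-1)s,js]$, $j\le i$. If at time
$js$ the process $\xi^A$ equals the process restarted from full occupancy at time
$(j-1)s$, then it equals $\xi$ from time $js$ on. So the event in the proposition
requires $i$ failures in a row, and its probability is at most $2^{-i}$.
\hfill$\square$

\medskip
For a graph $G$ with $N$ vertices put $\Lambda(G)=\min\{N,\log\E\tau_G\}$. By
Lemma \ref{star}(ii), a star with $d$ leaves has $\Lambda\ge\lambda^2d/12-2$.

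\begin{cor}\label{split}
Let $G$ be as in Proposition \ref{coupling}, and let $\Gamma_1,\dots,\Gamma_J$ be
vertex-disjoint subgraphs of $G$, with $J\ge1$. Then
\[
\Lambda(G)\ge\sum_{j=1}^J\Lambda(\Gamma_j)
-CJ\big(\ell\log(e/\lambda)+\log N\big).
\]
\end{cor}

\begin{proof}
Put $t=2Ns$ and $\Sigma=\sum_j\Lambda(\Gamma_j)\le N$. For every integer $k\ge0$,
\[
\pp\big(kt<\tau_G\le(k+1)t\big)\le4^{-N}+\pp(\tau_G\le2t).
\]
This is clear for $k=0$. For $k\ge1$, apply Proposition \ref{coupling} from time
$(k-1)t$: except with probability $4^{-N}$, if $\xi_{kt}\neq\emp$ then it equals
the process restarted from full occupancy at time $(k-1)t$.

The processes inside the $\Gamma_j$ are independent, so \eqref{nbu} gives
$\pp(\tau_G\le2t)\le(2t)^Je^{-\Sigma}$. Each interval $(kt,(k+1)t]$ therefore has
probability at most $\eta=2(2t)^Je^{-\Sigma}$. Hence
$\tau_G>\lfloor1/(2\eta)\rfloor$ with probability at least $1/2$. As also
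$\E\tau_G\ge1$, we get $\E\tau_G\ge1/(8\eta)$. It remains to take logarithms.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{dual}, and since $t_n\le T_n$, it is enough to prove that w.h.p.
\begin{align}
\#\{v:\xi^v_{t_n}\ne\emp\}&\le Cn\lambda K^{-1/\psi},\label{upper}\\
\#\{v:\xi^v_{T_n}\ne\emp\}&\ge cn\lambda K^{-1/\psi}.\label{lower}
\end{align}
We compare these counts with sums of local variables. For $v\notin\kC$, let
$B(v)$ be the ball of radius $R$ around $v$ in the graph $G_n\setminus\kC$. Run
the process from $v$ inside $B(v)$. Put $X_v=1$ if it sends an arrow into $\kC$.
Put $Y_v=1$ if it sends an arrow out of $B(v)$ or is alive at time $t_n$.
Otherwise these variables are $0$. For $v\in\kC$ put $X_v=Y_v=1$.

\begin{lem}\label{conc}
The sums $\sum_vX_v$ and $\sum_vY_v$ have variance at most $n^{1+o(1)}$.
\end{lem}

\begin{proof}
Both sums are functions of at most $(m+1)n$ independent variables: the recovery
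marks of each vertex, and the uniform point and the arrows of each edge. Resample
one of these. Call a vertex \emph{touched} if it is the resampled vertex, an old
or new endpoint of the resampled edge, or a neighbor of a vertex that enters or
leaves $\kC$. At most two vertices enter or leave $\kC$, and they have degree at
most $D+1$. So at most $2D+5$ vertices are touched.

The variables $X_v,Y_v$ can change only if $v$ is touched or $B(v)$ contains a
touched vertex, and a vertex lies in at most $D^{R+1}$ balls. So each sum changes
by at most $(2D+5)(D^{R+1}+1)=n^{o(1)}$. The Efron--Stein inequality
\cite[Theorem 3.1]{BLM} concludes the proof.
\end{proof}

\subsection{Proof of \eqref{upper}}
Since $\xi^v_{t_n}\ne\emp$ implies $Y_v=1$, it suffices by Lemma \ref{conc} to
bound $\E\sum_vY_v$. Independently of everything else, declare each vertex a
\emph{ghost} with probability $K^{-q}$. (As in percolation \cite{AB}, a large
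cluster is then likely to contain a ghost.) Put
\[
\hat d_i=d_i+\mu_i+K\one(i\text{ is a ghost}),\qquad
\Delta=\frac1{16m\lambda^2},\qquad \Delta'=\frac K{16m}.
\]
Lemma \ref{moments} remains true with $\hat d$ in place of $d$. Divide the
vertices into three classes:
\[
L=\{\hat d\le\Delta\},\qquad M=\{\Delta<\hat d\le\Delta'\},\qquad
H=\{\hat d>\Delta'\}.
\]
The set $H$ contains the ghosts, and it contains $\kC$ for large $n$. Let $p(v)$
be the probability, given the graph and the ghosts, that $\xi^v$ ever meets $H$.

Fix an integer $j$ and let $n$ be large. Suppose that $Y_v=1$ and that $\xi^v$
never meets $H$. One possibility is that $\xi^v$ visits at least $j$ vertices. Then
none of the first $j$ is a ghost, which has probability at most $(1-K^{-q})^j$.
The other is that $\xi^v$ is alive at time $t_n$, and always consists of fewer
than $j$ vertices of degree at most $K$. From such a state the process dies within
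one unit of time with probability at least $(1-e^{-1})^je^{-\lambda Kj}$, so this
case has probability $o(1)$. Letting $n$ and then $j$ tend to infinity, we find
\begin{equation}\label{ghost}
\E\sum_vY_v\le\E\sum_vp(v)+o(n).
\end{equation}

\subsubsection{From the process to paths}
In this part the graph and the ghosts are fixed. For $w\notin L$ and $u\ne w$,
let $Q(u,w)$ be the sum of $\lambda^{\text{length}}$ over all walks from $u$ to
$w$ whose intermediate vertices lie in $L$. Parallel edges give different walks.

Let $\sA$ be the adjacency matrix, with multiplicities, and $\sA_L$ its
restriction to $L$. The part of $\sA_L$ below the diagonal has row sums at most
$m$ and column sums at most $\Delta$. So its $\ell^2$ operator norm is at most
$\sqrt{m\Delta}$, and $\lambda\|\sA_L\|\le2\lambda\sqrt{m\Delta}=1/2$. The matrix
\[
\sG=(I-\lambda\sA_L)^{-1}=\sum_{k\ge0}(\lambda\sA_L)^k
\]
therefore has nonnegative entries and norm at most $2$.

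A walk is determined by its loop erasure and the closed walks erased at each
vertex. The closed walks in $L$ at $x$ have total weight $\sG(x,x)\le2$. Hence
\begin{equation}\label{erase}
Q(u,w)\le\sum_{\pi}(2\lambda)^{|\pi|},
\end{equation}
where $\pi$ ranges over the self-avoiding paths from $u$ to $w$ with intermediate
vertices in $L$, and $|\pi|$ is the number of edges of $\pi$.

\begin{lem}\label{light}
\begin{itemize}
\item[(i)] If $v\in L$, then $p(v)\le\sum_{w\notin L}Q(v,w)p(w)$.
\item[(ii)] If $w\in M$, then
$p(w)\le2\lambda^{-1/2}\sum_{w'\notin L\cup\{w\}}Q(w,w')$.
\end{itemize}
\end{lem}

\begin{proof}
Before its first recovery, $v$ sends on average $\lambda$ arrows along each of its
edges. A union bound over these arrows gives
$p(v)\le\lambda\sum_y\sA(v,y)p(y)$ for $v\in L$. Moving the terms with $y\in L$ to
the left and applying $\sG$ gives (i).

For (ii), let $(\zeta_t)$ be the process started from $w$ and restricted to
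$L\cup\{w\}$. Let $\theta(x)<\infty$ be the expected total time during which $x$
is infected. Define vectors on $L$ by $a=\sA(\cdot,w)$ and $h=\lambda\sG a$, so
that
\begin{equation}\label{h}
h=\lambda\sA_Lh+\lambda a .
\end{equation}
Since $\|a\|^2\le md_w\le m\Delta'$, both $\|h\|^2$ and
$\lambda\langle a,h\rangle$ are at most
$\rho:=4m\lambda^2\Delta'=\frac14\log(1/\lambda)$.

The expected number of recoveries at $x\in L$ is $\theta(x)$, and it equals the
expected number of infections of $x$. So
$\theta\le\lambda\sA_L\theta+\lambda\theta(w)a$ on $L$, and therefore
$\theta\le\theta(w)h$ on $L$. The expected number of arrows that $\zeta$ sends to
a vertex $w'\notin L\cup\{w\}$ is thus
\[
\lambda\sum_{x\in L\cup\{w\}}\theta(x)\sA(x,w')\le\theta(w)Q(w,w').
\]
To reach $H$ the infection must use one of these arrows. So it remains to prove
that $\theta(w)\le2\lambda^{-1/2}$.

Let $\sigma$ be the state of $w$, and put
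\[
Z=\sum_{x\in\zeta\cap L}h(x),\qquad \Phi=(\rho+2)^{-\sigma}e^{-Z}.
\]
Consider an infected vertex $x\in L$. Its recovery contributes at least $h(x)\Phi$
to $\kL\Phi$, and its arrows contribute at least
$-(\lambda\sA_Lh+\lambda a)(x)\,\Phi$. By \eqref{h} the sum is nonnegative. If $w$
is infected, its recovery contributes $(\rho+1)\Phi$, and its arrows at least
$-\lambda\langle a,h\rangle\Phi\ge-\rho\Phi$. Hence $\kL\Phi\ge\sigma\Phi$. As
$0\le\Phi\le1$, Dynkin's formula gives
\[
\E\int_0^\infty\sigma_te^{-Z_t}\,dt\le\rho+2 .
\]
On the other hand,
\[
\E\int_0^\infty\sigma_tZ_t\,dt\le\sum_{x\in L}h(x)\theta(x)\le\rho\,\theta(w).
\]
Jensen's inequality for the probability measure $\sigma_t\,dt\,d\pp/\theta(w)$ now
yields $\theta(w)e^{-\rho}\le\rho+2$. Thus
$\theta(w)\le2e^{2\rho}=2\lambda^{-1/2}$.
\end{proof}

\subsubsection{Counting paths}
Let $N_\ell(y,z)$ be the number of self-avoiding paths $x_0,\dots,x_\ell$ with
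intermediate vertices in $L$, such that $\hat d_{x_0}>y$ and $\hat d_{x_\ell}>z$.
Note that $\hat d_i>1$ for every $i$.

\begin{lem}\label{paths}
Let $\lambda$ be small and $n$ large. Then $\E|M\cup H|\le Cn\Delta^{-1/\beta}$,
and for all $\ell\ge1$ and $y,z\in\{1,\Delta,\Delta'\}$,
\[
\E N_\ell(y,z)\le C^\ell|\log\lambda|^{\ell-1}\,n\,y^{-1}z^{-1/\psi}.
\]
\end{lem}

\begin{proof}
Put $f_y(i)=\min\{1,(\mu_i/y)^q\}$ and $n_y=ny^{-1/\beta}$, so that
$\mu_i/y=g_i(n_y/i)^\beta$. Splitting the sum at $n_y$, and using \eqref{sums} and
$\beta q>1$, we get
\begin{equation}\label{ends}
\sum_ig_i\,i^{-s}f_y(i)\le Cn_y^{1-s},\qquad s\in\{0,\beta,\chi\}.
\end{equation}
Lemma \ref{moments} and Markov's inequality give $\pp(\hat d_i>y)\le Cf_y(i)$. So
the first claim is the case $s=0$.

Since $\chi\ge\beta$, Lemma \ref{env}(ii) shows that a given edge joins $i$ and
$j$ with probability at most $g_ig_j\,i^{-\chi}j^{-\beta}$, whichever of the two
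is older. Fix distinct $x_0,\dots,x_\ell$. There are at most $m^\ell$ ways to
choose the edges that are to form the path. Given that they do, the conditions at
the two ends hold with probability at most $Cf_y(x_0)f_z(x_\ell)$, again by Lemma
\ref{moments}. Every $i\in L$ has $\mu_i\le\Delta$, and so $i\ge n_\Delta$.
Therefore
\[
\E N_\ell(y,z)\le Cm^\ell\Big(\sum_ig_ii^{-\chi}f_y(i)\Big)
\Big(\sum_{n_\Delta\le i\le n}\frac{g_i^2}i\Big)^{\ell-1}
\Big(\sum_ig_ii^{-\beta}f_z(i)\Big).
\]
By \eqref{ends} and \eqref{sums}, the three sums are at most $Cn^\beta/y$,
$C|\log\lambda|$ and $Cn^\chi z^{-1/\psi}$.
\end{proof}

We now combine Lemma \ref{light} with \eqref{erase}. In part (i) of that lemma we
separate three kinds of paths: single edges ending in $H$, single edges ending in
$M$, and longer paths. This gives
\begin{align*}
\sum_vp(v)&\le|M\cup H|+2\lambda N_1(1,\Delta')
+2\lambda\Delta'\sum_{w\in M}p(w)+\sum_{\ell\ge2}(2\lambda)^\ell N_\ell(1,\Delta),\\
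\sum_{w\in M}p(w)&\le2\lambda^{-1/2}\sum_{\ell\ge1}(2\lambda)^\ell N_\ell(\Delta,\Delta).
\end{align*}
Take expectations and use Lemma \ref{paths}. For small $\lambda$ the series are
dominated by their first terms, and
\[
\frac1n\E\sum_vp(v)\le C\lambda K^{-1/\psi}
+C\lambda^{2/\psi}\big(\lambda^2+\lambda^{3/2}|\log\lambda|
+\lambda^2|\log\lambda|\big)\le C\lambda K^{-1/\psi}.
\]
Together with \eqref{ghost} and Lemma \ref{conc}, this proves \eqref{upper}.
\hfill$\square$

\subsection{Proof of \eqref{lower}}
We show first that an infection in the core survives up to time $T_n$, and then
that enough vertices infect the core.

\subsubsection{Survival from the core}

\begin{prop}\label{survive}
There is a sequence $\varepsilon_n\to0$ such that w.h.p.
\[
\pp(\xi^w_{T_n}=\emp\mid G_n)\le\varepsilon_n\qquad\text{for all }w\in\kC .
\]
\end{prop}

\begin{proof}
We may assume that \eqref{coreedges} holds and that the diameter is at most
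$7\log n$. Put $y=(\log\log n)^4$ and $k=\lfloor ny^{-1/\beta}\rfloor$, so that
$nS_k\sim ky\sim ny^{-1/\psi}$. Let $W$ be the set of $i\le k$ such that
$i\notin\kC$ and one of the first $R$ ancestors of $i$ is in $\kC$.

The sum $\sum_{i\le k}\nu_i$ dominates a $\mathrm{Bin}(\lceil n/2\rceil,S_k)$
variable, so w.h.p.\ it is at least $ky/3$. The vertices of $\kC$ contribute at
most $d(\kC)$ to it. By \eqref{reach} with $x=S_{v-1}$ and Markov's inequality,
w.h.p.\ at most $n/D^2$ vertices $i\le k$ lie outside $W\cup\kC$, and each of them
contributes at most $D$. Both contributions are $o(ky)$. Hence w.h.p.
\[
\sum_{i\in W}\nu_i\ge ky/4 .
\]

The parent of a vertex of $W$ lies in $W\cup\kC$. Join each vertex of $W$ to its
leaves, and to its parent if the parent is in $W$. This produces disjoint trees,
each with a root whose parent is in $\kC$. So there are at most $d(\kC)$ trees.
Each has depth at most $R$ and at most $D^{R+1}$ vertices.

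Apply Corollary \ref{split} twice. First apply it in each tree, to the stars
centered in $W$, at a cost of $O(R\log D)$ per star. Then apply it in $G_n$, to the
trees, at a cost of $O(\log n)$ per tree. We get
\[
\Lambda(G_n)\ge\frac{\lambda^2}{12}\sum_{i\in W}\nu_i
-O(kR\log D)-O\big(d(\kC)\log n\big)\ge\frac{\lambda^2ky}{50}
\]
for large $n$, because $R\log D=o(y)$ and $d(\kC)\log n=o(ky)$. As
$\log T_n=o(ky)$, \eqref{nbu} shows that $\pp(\tau_{G_n}\le T_n\mid G_n)=o(1)$.

Finally let $s=n^{O(1)}$ be the time given by Proposition \ref{coupling} for
$G_n$. For $w\in\kC$,
\[
\pp(\xi^w_{T_n}=\emp\mid G_n)\le\pp(\xi^w_{ns}=\emp\mid G_n)+2^{-n}
+\pp(\tau_{G_n}\le T_n\mid G_n).
\]
The vertex $w$ has at least $D/m$ distinct neighbors, and $D/\log n\to\infty$. So
the first term is $o(1)$, uniformly in $w$, by Lemma \ref{star}(i).
\end{proof}

\subsubsection{Reaching the core}

\begin{lem}\label{climb}
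Let $\lambda$ be small and $n$ large. Then $\E X_v\ge c\lambda K^{-1/\psi}$ for
all $v\in(n/4,n/2]$.
\end{lem}

\begin{proof}
Fix the graph. With probability at least $\lambda/2$, the vertex $v$ infects its
parent $w_1$ before recovering. Once $w_j$ is infected, where $1\le j<R$, we try
to infect $w_{j+1}$ using only the star formed by $w_j$ and its leaves. (There is
nothing to do if $w_j=1$.) By Lemma \ref{star}(iii) and the strong Markov
property, this fails with probability at most $128K/(1+\nu_{w_j})$.

If all the attempts succeed and $w_R\in\kC$, there is an infection path from $v$
to $\kC$. It stays in $B(v)$ until it first meets $\kC$, so $X_v=1$. Hence
\[
\E[X_v\mid G_n]\ge\frac\lambda2\Big(1-\sum_{j=1}^{R-1}\frac{128K}{1+\nu_{w_j}}
-\one(w_R\notin\kC)\Big).
\]
Let $x=(aK)^{-1/\psi}$, where $a$ is a large constant. For small $\lambda$ and
large $n$ we have $S_1\le x\le1/5\le S_{v-1}$. Lemma \ref{anc}(ii) gives
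\[
\E[X_v\mid U_v\le x]\ge\frac\lambda2\big(1-CKx^\psi-o(1)\big)\ge\frac\lambda4,
\]
provided $a\ge4C$. Since $\pp(U_v\le x)\ge x$, the lemma follows.
\end{proof}

\subsubsection{Conclusion}
By Lemmas \ref{climb} and \ref{conc}, w.h.p.\
$\sum_vX_v\ge cn\lambda K^{-1/\psi}$. If $X_v=1$, then $\xi^v$ meets $\kC$. Apply
the strong Markov property at the first time it does so. On the event of
Proposition \ref{survive}, this gives
\[
\pp(X_v=1,\ \xi^v_{T_n}=\emp\mid G_n)\le\varepsilon_n\qquad\text{for all }v .
\]
By Markov's inequality, w.h.p.\ only $o(n)$ vertices have $X_v=1$ and
$\xi^v_{T_n}=\emp$. This proves \eqref{lower}, and with it Theorem \ref{main}.
\hfill$\square$

\end{document}
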